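\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\title{Equations for all projective K3 Lehmer maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Brandhorst and Elkies computed one K3 surface automorphism with dynamical degree Lehmer's number, over a field of degree $12$.
We prove that complex projective K3 surfaces carry exactly $30$ such automorphisms up to isomorphism, and we write each as a short recurrence over its smallest field of definition.
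The map of Brandhorst and Elkies becomes a linear fractional recurrence on a quartic over $\QQ(\zeta_7)$, and no field of smaller degree carries a Lehmer map.
We deduce that Lehmer's number occurs on a K3 surface in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}
The dynamical degree of an automorphism $f$ of a projective surface $X$ is the spectral radius of $f^*$ on $\NS(X)$. Over $\CC$ its logarithm is the entropy. By \cite{M2} it is either $1$ or at least Lehmer's number $\lambda=1.17628\dots$, the largest real root of
\[S(t)=t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1.\]
We call $(X,f)$ a \emph{Lehmer map} if $X$ is a projective K3 surface and $f$ has dynamical degree $\lambda$. Its multiplier $\delta$ is defined by $f^*\omega=\delta\omega$, where $\omega\neq0$ is a $2$-form.

McMullen \cite{M3} obtained complex Lehmer maps from the Torelli theorem in two ways: the two prime construction, with $\delta$ of order $14$, and the Coxeter construction, with $\delta$ of order $22$. Brandhorst and Elkies \cite{BE} found equations for the first by computer, over a quadratic extension of $\QQ(\zeta_7)$. Their map was too large to print, and their attempt on the Coxeter construction did not lead to equations for a map. Zhao \cite{Zh} showed that no Lehmer map is real. We determine all Lehmer maps in characteristic zero. Let $C_n$ be the $n$-th cyclotomic polynomial.

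\begin{theorem}\label{thm:class}
Up to isomorphism there are exactly $30$ complex Lehmer maps: one for each row of the table and each root of unity $\zeta$ of the stated order.
\[\begin{array}{c|c|c|c|c|c}
\text{type}&\text{order of }\zeta&\delta&\text{char.\ polynomial on }H^2&\rho(X)&\text{periodic curves}\\\hline
14a&7&-\zeta&S\,C_{14}C_4C_2^2C_1^2&16&2A_2+A_1\\
14b&7&-\zeta&S\,C_{14}C_4C_2C_1^3&16&A_3\\
15&15&\zeta^2&S\,C_{15}C_4C_2C_1&14&2A_2\\
22&11&-\zeta^2&S\,C_{22}C_2C_1&12&A_1
\end{array}\]
\end{theorem}

Put $c_j=\zeta^j+\zeta^{-j}$. For $P\in\ZZ[\zeta][x,y,z]$ let $P^*$ arise by exchanging $x$ with $z$ and $\zeta$ with $\zeta^{-1}$.

\begin{theorem}\label{thm:eq}
Each of these maps is birationally conjugate to $(x,y,z)\mapsto(y,z,w)$ on the following surface in $\mathbb A^3$.

\smallskip\noindent\textup{Type $14a$.} With $h=1+c_2$, it is the quartic $\Phi=0$, where
\begin{align*}
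w&=\frac{c_1(\zeta^{-3}y+\zeta^3z)-\zeta^{-2}x}{x+\zeta^2},\\
\Phi&=\Psi+\Psi^*+y^2(x+h)(z+h)-2xyz+(c_1-2c_2-c_3)xz,\\
\Psi&=x^2\big(\zeta^6(y+h)z+(\zeta+c_3)y+\zeta^5+\zeta^6\big)+\zeta hxy.
\end{align*}
\textup{Type $14b$.} It is the quartic $\Phi=0$, where
\begin{align*}
w&=\frac{(1+c_3)(\zeta^{-1}y+\zeta z)-\zeta^{-1}x}{x+\zeta},\\
\Phi&=\Psi+\Psi^*+x^2z^2+(1-c_3)xyz(y+2)+(1+c_3)y^2(y+1)+(1-c_2)xz,\\
\Psi&=x^2\big(\zeta^6(1-c_3)yz+(1+\zeta^5+\zeta^6)y+(1-\zeta^2+\zeta^6)z+1+\zeta^6\big)\\
&\qquad+(\zeta-1-\zeta^3)xy^2+(\zeta-\zeta^3+2\zeta^5+\zeta^6)xy.
\end{align*}
\textup{Type $15$.} With $\ell=\zeta^{-7}x+\zeta^7y-c_3$ and $e=c_2c_3$, it is the quartic component of the quintic $\Phi=0$, where $w=N/Q$ and
\begin{align*}
N&=(\zeta^{-7}z-c_3)\ell+(\zeta^4x-\zeta^{-2}y-\zeta^2z-1+ec_3)\ell^*,\qquad Q=(x-\zeta^{-4})\ell^*-\zeta^7\ell,\\
\Phi&=NN^*+\zeta^6xNQ^*+\zeta^{-6}zN^*Q+e(\zeta^6x-y+\zeta^{-6}z-e)QQ^*.
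\end{align*}
\textup{Type $22$.} It is the quintic $\Phi=0$, where $w=zN/(yQ)$ and
\begin{align*}
N&=(y+\zeta z)\big((1-\zeta^2)x-\zeta^5y\big)-(x+1)y,\\
Q&=(x+1)z-(\zeta^{-1}-\zeta^{-3})(y+\zeta z),\\
\Phi&=NN^*+y(\zeta NQ^*+\zeta^{-1}N^*Q-QQ^*).
\end{align*}
\end{theorem}

\begin{remark}
Type $14a$ is the two prime construction, hence the map of \cite{BE}. Type $22$ is the Coxeter construction. We know of no earlier appearance of the other two. For Enriques surfaces, where $\lambda$ occurs only in characteristic $2$, a classification with equations is given in \cite{MMV}.
\end{remark}

\begin{corollary}
There is a Lehmer map over a field of characteristic zero if and only if the field contains a root of unity of order $7$, $11$ or $15$.
\end{corollary}
\begin{proof}
A field of definition contains $\delta$, and $\QQ(\delta)=\QQ(\zeta)$. Conversely, the minimal model of each surface in Theorem \ref{thm:eq} is defined over $\QQ(\zeta)$, and birational maps of a K3 surface are automorphisms.
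\end{proof}

The next statement is \cite[Cor.~1.4]{BE} for $p\neq2,3,7$. The three missing primes are raised in \cite[Rem.~1.5]{MM}. We prove it in Section \ref{sec:p}.

\begin{corollary}\label{cor:p}
For every prime $p$ there is a Lehmer map over $\overline{\FF}_p$.
\end{corollary}

The classification (Sections \ref{sec:lat} and \ref{sec:class}) is carried out with McMullen's method of twists, feasible primes and gluing \cite{M3}. For the equations we follow the orbit of one rational curve of small degree. It yields an elliptic parameter $x_0$ whose iterates $x_n=x_0\circ f^n$ are good coordinates (Section \ref{sec:fib}). Riemann--Roch forces short relations among the $x_n$, and the multipliers at fixed points determine most of their coefficients (Section \ref{sec:eq}).

Computing such multipliers by the holomorphic Lefschetz formula follows McMullen \cite{M1} and Iwasaki--Takada \cite{IT}, who also build lattices from interlacing polynomials. Other three-step linear fractional recurrences with invariant K3 surfaces were found by Bedford and Kim \cite{BK}. The calculations below were done by hand.

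\section{Twists and roots}\label{sec:lat}
Root lattices are negative definite, and a root is a vector of square $-2$. We write $A_L$ for the discriminant group of $L$, and $K_7,K_{11}$ for the even negative definite binary lattices of determinants $7,11$.

\subsection{Twists}
Let $P\in\{S,C_{14},C_{15},C_{22}\}$. The ring $\OO=\ZZ[t]/P$ is a principal ideal domain with involution $\bar t=t^{-1}$. Let $r$ be the minimal polynomial of $\tau=t+t^{-1}$. By \cite[\S5]{M3} (see also \cite{BG}), a lattice with an isometry of characteristic polynomial $P$ is isomorphic to a twist $L_P(a)$ with $a\in\ZZ[\tau]$. This is $\OO$ with the isometry $t$ and the even form $\Tr(au\bar v/r'(\tau))$. Its discriminant group is $\OO/a(t-\bar t)$. The \emph{signs} of $a$ are its signs at the roots of $r$ in $(-2,2)$.

\begin{lemma}\label{lem:twist}
The ideal $(a)$ and the signs of $a$ determine $L_P(a)$. For $C_{14}$ and $C_{22}$ all choices occur. For $S$ and $C_{15}$ a choice occurs if and only if the number of negative signs plus the number of inert prime factors of $(a)$ is even.
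\end{lemma}
\begin{proof}
The extension $\QQ(t)/\QQ(\tau)$ ramifies at one finite prime in the first two cases and at none in the others. By Hilbert reciprocity and Hasse's norm theorem, the classes modulo norms correspond to the stated choices of signs and of parities at inert primes. As $\OO$ is principal, multiplying by a norm achieves the prescribed ideal. Finally, if a unit equals $z\bar z$, then $(z)=(b/\bar b)$ for some $b$, so it is the norm of the unit $z\bar b/b$. Twisting by it does not change the lattice.
\end{proof}

For $P=S$ the polynomial $r$ is $R=(\tau+1)(\tau^2-1)(\tau^2-4)-1$, with discriminant $36497$ and roots
\[\tau_1,\dots,\tau_5\approx2.026,\ 0.914,\ -0.585,\ -1.469,\ -1.887.\]
The lattice $L_S(a)$ is hyperbolic exactly when $a$ has signs $+,-,+,-$. So there is a unique hyperbolic twist for each ideal with an even number of inert prime factors, and none for other ideals.

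Let $R_n$ be the minimal polynomial of $2\cos(2\pi/n)$. Computing resultants for $\varphi(n)\le12$ shows that $R_n$ is a unit of $\ZZ[\tau]/R$, except that it generates a prime $\fp_q$ of norm $q$ in the following cases.
\begin{equation}\label{eq:primes}
\begin{array}{c|ccccc}
n&4,12,36&14&15&22&26\\\hline
q&3&13&29&23&25\\
\tau\bmod\fp_q&0&6&4&13&
\end{array}
\end{equation}
Here $\fp_{23}$ splits in $\OO$ and the others are inert. For $q=3,13,23,29$ there is only one nondegenerate $t$-invariant form on $\OO/\fp_q\OO$ up to isomorphism. Its unitary group is cyclic of order $4,14,22,30$ respectively, and is generated by $t$ and $-1$. So an equivariant gluing along this group exists and is unique up to $\pm t^j$ on either side.

\subsection{Roots}
Let $L=L_S(a)$ be hyperbolic. For $v\in L_\QQ\setminus0$ put $\nu_i(v)=(av\bar v/R')(\tau_i)$. Then $\nu_2,\dots,\nu_5<0$, and
\begin{equation}\label{eq:nu}
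\sum\nu_i=v^2/2,\qquad\prod|\nu_i|=|\Nm(av\bar v)|/36497,\qquad\nu_1=(v.e_+)(v.e_-).
\end{equation}
Here $\Nm$ is the norm of $\QQ(\tau)$, and $e_\pm$ are eigenvectors for $\lambda^{\pm1}$ with $e_+.e_-=1$. In a larger lattice, $\nu_i$ refers to the projection to $L_\QQ$.

For a Lehmer map we may take $e_\pm$ nef. A root of $\NS(X)$ is effective up to sign, so it has $\nu_1\geq0$. Conversely, we have the following variant of the positivity tests of \cite{M3,Br}.

\begin{lemma}\label{lem:pos}
Let $\Lambda$ be an even primitive extension of $L\oplus D$ with $D$ negative definite. Assume that either $\Lambda=L\oplus D$ and $|\Nm a|\geq23$, or the glue group is $\tau^{-1}L/L\cong\FF_9$ and $|\Nm a|\geq39$. Then $\nu_1(r)>0.09$ for all $r\in\Lambda\setminus D$ with $r^2\geq-2$.
\end{lemma}
\begin{proof}
Write $r=v+u$ with $v\in L^\vee$ and $u\in D^\vee$. If $v\in L$, then $|\Nm(av\bar v)|\geq23$ and $\sum\nu_i\geq-\theta$ with $\theta=1$. Otherwise $u\neq0$ and $3u\in D$, so $u^2\le-2/3$. Then $|\Nm(av\bar v)|\geq13/3$ and we may take $\theta=2/3$. If $\nu_1\le0.09$, the inequality of arithmetic and geometric means gives
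\[\prod|\nu_i|\le\max\big\{(\theta/5)^5,\ 0.09\,((\theta+0.09)/4)^4\big\}.\]
By \eqref{eq:nu} the norm is then below $18.2$, respectively $4.21$. This is a contradiction.
\end{proof}

\section{Finding the surfaces}\label{sec:class}
Let $(X,f)$ be a complex Lehmer map and $L=\ker S(f^*)\subset H^2(X,\ZZ)$. Then $L=L_S(a)$ is a hyperbolic sublattice of $\NS(X)$, and $f^*$ has finite order on $L^\perp$, which has signature $(2,10)$. Let $m$ be the minimal polynomial of $f^*$. By unimodularity, for each factor $P$ of $m$,
\begin{equation}\label{eq:kill}
(m/P)(f^*)\text{ annihilates the discriminant group of }\ker P(f^*).
\end{equation}

\begin{lemma}
The ideal $(a)$ is $\fp_3\fp_{13}$, $\fp_3\fp_{29}$ or $\fp_{23}$.
\end{lemma}
\begin{proof}
The cyclotomic factors of $m$ have total degree at most $12$. By \eqref{eq:primes}, \eqref{eq:kill} and the parity condition, the only other candidates are $(1)$ and $\fp_3^2$. The roots of $b=\tau(\tau+1)(\tau^2-3)$ interlace those of $R$, and $(b)=\fp_3^2$. So $L_S(-b)$ is hyperbolic, and its vector $1$ is a root with $\nu_1<0$. This excludes $\fp_3^2$. It also excludes $(1)$, since then $\tau L\cong L_S(-b)$.
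\end{proof}

Put $(n,q)=(14,13),(15,29),(22,23)$ in the three cases. Then $C_n$ divides $m$, and so does $C_4$ or $C_{12}$ if $n\neq22$. Let $T=\ker C_n(f^*)$, let $M$ be the primitive closure of $L\oplus T$, and let $D=M^\perp$, of rank $6,4,2$ respectively.

The only cyclotomic factors that fit into $D$ and have nontrivial resultant with $C_n$ are $C_2$ for $n=14,22$ and $C_3$ for $n=15$. The latter would give $m=SC_{15}C_4C_3$. This contradicts \eqref{eq:kill}, because an even binary lattice with an isometry of order $4$ has even determinant. At $q$ the lattice $M$ is unimodular, since $SC_n$ is prime to the other factors modulo $q$. Hence \eqref{eq:kill} shows that $T$ is a twist by the ideal $(R(\tau))$ of norm $q$, and that $M$ is the gluing of $L$ and $T$ at $q$. So $M$ is determined by the signs of $T$, and
\[A_M\cong A_D\cong\FF_9\oplus\FF_7,\quad\FF_9,\quad\FF_{11}\quad\text{respectively}.\]
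The action is by $\sqrt{-1}$ on $\FF_9$ and by $-1$ on $\FF_7$ and $\FF_{11}$.

\begin{lemma}
The lattice $T$ is the transcendental lattice, $\delta$ has order $n$, and $D$ is negative definite.
\end{lemma}
\begin{proof}
It suffices to show that $T$ is not negative definite. For $n=15$ a definite twist has two negative signs, whereas the prime of norm $29$ is inert. This contradicts Lemma \ref{lem:twist}.

For $n=14$ put $b=R_1R_3R_4R_5R_8$, and for $n=22$ put $b=R_1R_3R_5R_7R_{10}$. The roots of $b$ interlace those of $RR_n$. Give $M'=\ZZ[t]/SC_n$ the even form $\Tr(-bu\bar v/(RR_n)'(\tau))$. It is the gluing at $q$ of the hyperbolic lattice $L_S(-bR_n)$ and the negative definite lattice $L_{C_n}(-bR)$. These twists have the same ideals as $L$ and $T$. If $T$ were negative definite, we would get $M'\cong M\subset\NS(X)$. But $1\in M'$ is a root with $\nu_1<0$.
\end{proof}

\begin{lemma}\label{lem:D}
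Let $g=f^*|D$. Then $(D,g)$ is one of the following.
\begin{itemize}
\item[$14a$:] $2A_2\oplus K_7$.
\item[$14b$:] A unique pair with root system $A_3$ and characteristic polynomial $C_4C_2C_1^3$.
\item[$15$:] $2A_2$.
\item[$22$:] $K_{11}$.
\end{itemize}
Here $g$ permutes the four simple roots of $2A_2$ cyclically, and acts on $K_7$ and $K_{11}$ as the reflection fixing the roots. For $n\neq22$ we have $\ker(g^2+1)=\langle-6\rangle^2$.
\end{lemma}
\begin{proof}
The map $g$ permutes the effective roots. So no root is killed by a factor of $m$ prime to $C_1$. The case $n=22$ is now clear.

Otherwise put $D_1=\ker(C_4C_{12})(g)$ and let $D_2$ be its complement in $D$. For $n=14$ the eigenvalue $-1$ occurs, so $D_1$ has rank $2$ or $4$. In rank $4$, the lattice $D_2$ has rank at most $2$ and eigenvalues $\pm1$, so $\det D_1\le4\cdot9$. Hermite's bound $\sqrt2\cdot36^{1/4}<4$ then gives a root in $D_1$, which is impossible. So $D_1=\langle-j\rangle^2$ with $j$ even and divisible by $3$, and $j=6$ by \eqref{eq:kill}.

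Thus the $2$-part of the discriminant form of $D_2$ is that of $2A_1$, and $g$ exchanges its two generators. Adjoining their sum exhibits $D_2$ as the even sublattice of an odd lattice $I$. For $n=15$ it is $\langle-1\rangle^2$. For $n=14$ it has rank $4$ and determinant $7$. By Milgram's formula its discriminant bilinear form is that of $K_7$. So $I$ is the complement of $A_6$ in a definite unimodular lattice of rank $10$, that is, in $\langle-1\rangle^2\oplus E_8$ or $\langle-1\rangle^{10}$. Hence $I=\langle-1\rangle^2\oplus K_7$ or $I=\langle-1\rangle^3\oplus\langle-7\rangle$.

If $D_2=2A_1$ or $2A_1\oplus K_7$, then $g$ exchanges the simple roots of $2A_1$, and gluing in $D_1$ gives types $15$ and $14a$. In the last case $g=-1$ on $\langle-7\rangle$. On $\langle-1\rangle^3$ it preserves a chamber of $A_3$, so it is the identity or changes one sign. It exchanges the classes of $\frac12(1,1,1,\pm1)$, so it is the identity. The two gluings with $D_1$ differ by $g|D_1$. The glue vectors have square at most $-4$, so the root system remains $A_3$.
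\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
\emph{Existence.} Fix a type and $\delta$. By Lemma \ref{lem:twist} there is a unique $T$ that is positive exactly on the plane belonging to $\delta^{\pm1}$. Form $M$ and glue it to $D$ along $\FF_9$ if $n\neq22$. The result has signature $(3,19)$. Any remaining discriminant form is a plane over $\FF_7$ or $\FF_{11}$ on which the isometry is $-1$. It is isotropic by Milgram's formula. So we obtain an isometry of the K3 lattice.

Take the $\delta$-eigenline as period. The N\'eron--Severi lattice $T^\perp$ satisfies Lemma \ref{lem:pos}, so no root separates $e_+$ from $e_-$. The chambers adjacent to $e_++e_-$ correspond to the chambers of $D$, and $g$ preserves one of them. The Torelli theorem and the surjectivity of the period map give $(X,f)$. Its periodic curves are the simple roots of $D$.

\emph{Uniqueness.} In each case $g$ and $-1$ generate the unitary group of $A_D$. So for two maps of the same type and multiplier, every equivariant isometry between the lattices $L$ that preserves the positive cones extends to an equivariant Hodge isometry. A unique element of the Weyl group of $D$ corrects it to match the ample cones. By uniqueness this element commutes with $f^*$. The Torelli theorem gives an isomorphism inducing the given isometry on $L$. The total is $6+6+8+10=30$.
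\end{proof}

\section{Finding a good fibration}\label{sec:fib}
\begin{lemma}\label{lem:irr}
Let $r$ be an effective root with $0<\nu_1(r)\le0.36$ and $r.Z\geq0$ for all periodic curves $Z$. Then $r$ is the class of a smooth rational curve.
\end{lemma}
\begin{proof}
By \eqref{eq:nu}, $\sqrt{\nu_1}$ is superadditive on effective classes. It exceeds $0.3$ on non-periodic curves by Lemma \ref{lem:pos}. So $r=C+Z$ with $C$ irreducible and $Z$ a sum of periodic curves. Then $-2\le C^2=-2-2r.Z+Z^2$ forces $Z=0$.
\end{proof}

The elements
\[b_{14}=\tau^4-3\tau^2+\tau+2,\quad b_{15}=\tau^4+\tau^3-2\tau^2+2,\quad b_{22}=-\tau^4+5\tau^2+2\tau-2\]
generate $\fp_{13},\fp_{29},\fp_{23}$. Checking signs, we may take $a=\tau b_{14},\ \tau b_{15},\ b_{22}$. In type $22$ put $E=v=1$ and $u=0$. In the other types $v=1/\tau$ has square $-4/3$, and we put $E=v+u\in\NS(X)$, where $u^2=-2/3$ and $u$ is chosen as follows. In type $14b$ it is one third of a minimal vector of $\langle-6\rangle^2$. In types $14a$ and $15$ it is the vector of $(2A_2)^\vee$ dual to a simple root $Z_0$. The four such vectors represent all four glue classes of that square, so one of them glues to $v$.

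Identify $L$ with $L_S(a)$ so that $E$ is effective. As $\nu_1(E)\approx0.106,\ 0.236,\ 0.144$ for $n=14,15,22$, it is a smooth rational curve. It is the only curve with projection $v$. Indeed, such a curve $v+u'$ has $|u'^2|\le|u^2|$, so it meets $E$ negatively.

Put $E_j=f^{*j}E$. In types $14a$ and $15$ put $Z_j=f^{*j}Z_0$ for $j\in\ZZ/4$. Then $Z_j.Z_{j+2}=E_j.Z_j=1$, and $E_j$ meets no other periodic curve. In the other types it meets none. The number $v.t^jv$ is the coefficient of $\tau^4$ in $av^2(t^j+t^{-j})$ modulo $R$. This gives the middle column below.
\[\begin{array}{c|l|l}
&E_0.E_j\text{ for }j=1,2,\dots&F_0.F_j\text{ for }j=1,2,3\\\hline
14a&1,0,0,0,0&2,2,3\\
14b&1,1,0,0,0&2,3,3\\
15&1,1,0,0,1,0&2,3,4\\
22&1,1,0,1,0,0,0,1,2&2,4,5
\end{array}\]
Here $F_j=E_{j-1}+E_j+E_{j+1}$, with $Z_{j-1}+Z_{j+1}$ added in type $14a$. This is a fiber of a genus one fibration. It has type $I_5$ or $I_3$: a common point of $E_{-1},E_0,E_1$ would also lie on $E_2$, but $E_{-1}.E_2=0$.

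Let $x_0$ be a function with polar divisor $F_0$ and put $x_j=x_0\circ f^j$. We shall often use that $h^0(\Gamma)=2+\Gamma^2/2$ for a reduced connected divisor $\Gamma$.

Let $Y$ be the contraction of the periodic curves. All fixed points of $f$ on $Y$ are isolated. The Lefschetz number on $Y$ is $2$ in type $15$, where the two singular points are exchanged. In the other types it is $1$, so the $A_1$ or $A_3$ point is the only fixed point. No fixed point lies on any $E_j$.

\begin{lemma}\label{lem:model}
The map $(x_0,x_1,x_2)$ is birational onto its image, which is a quartic except in type $22$. At each fixed point $p\in Y$ the $dx_j$ span $\mathfrak m_p/\mathfrak m_p^2$.
\end{lemma}
\begin{proof}
The field $\CC(x_0,x_1)$ has index $2$ in $\CC(X)$. If it contained $x_2$, it would contain all $x_j$ with $j\geq0$, and all $F_0.F_j$ would be even. This proves birationality.

Let $H=E_{-2}+\dots+E_2$, with $Z_0+\dots+Z_3$ added in type $14a$. It is nef. By \cite[Thm.~6.1]{SD} the birational system $|H|$ embeds the contraction of the curves orthogonal to $H$. Except in type $22$ we have $H^2=4$, and $1,x_{-1},x_0,x_1$ is a basis of sections. In type $22$ we have $H^2=6$. With the normalization of Section \ref{sec:22}, the fifth section is $x_{-1}x_1/x_0$, and $x_0(p)\neq0$. So it remains to exclude a non-periodic curve $C$ through $p$ with $H.C=0$.

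The fiber of $x_0$ through $p$ would contain $\Gamma=f^{-1}(C)+C+f(C)$. In type $15$ these three curves meet at a point of $X$, so $\Gamma$ is the whole fiber by Kodaira's list. In the other types
\[\sqrt{\nu_1(F_0-\Gamma)}\le(1+\tau_1)\big(\sqrt{\nu_1(E)}-0.3\big)<0.3,\]
so the rest of the fiber is periodic. Either way $C$ has projection $v$. Hence $C=E$, which misses $p$.
\end{proof}

Consequently, a relation $\sum a_j\,dx_j=0$ at $p$ implies that $\sum a_jt^j$ is divisible by the characteristic polynomial $\chi$ of $f^*$ on $\mathfrak m_p/\mathfrak m_p^2$.

\begin{lemma}\label{lem:chi}
At the singular fixed point we have
\[\chi=\begin{cases}t^3-(1+\delta^2)t^2+\delta(1+\delta^2)t-\delta^3&\text{in types $14a$ and $22$},\\
t^3-(1-\delta^3+\delta^4)t^2+(\delta-\delta^2+\delta^5)t-\delta^5&\text{in type $14b$}.\end{cases}\]
\end{lemma}
\begin{proof}
Locally $Y=\CC^2/\mu_j$ with $j=2$ or $4$. The fixed point index is $1$ and is the mean of the indices of the lifts $\tilde f$ of $f$, so all lifts are nondegenerate. Since $f$ preserves each exceptional curve, $\tilde f$ commutes with $\mu_j$. If its eigenvalues are $\alpha,\beta$, then $\chi$ has the roots $\alpha^j,\beta^j$ and $\alpha\beta=\delta$. The holomorphic Lefschetz formula, in its orbifold form \cite{AB,SI}, gives
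\[1+\delta^{-1}=\frac1j\sum_{\gamma\in\mu_j}\frac1{\det(1-\gamma\,d\tilde f)}=\frac{1-\delta^j}{\chi(1)}.\]
This determines $\alpha^j+\beta^j$ and hence $\chi$.
\end{proof}

\section{Equations for the Lehmer maps}\label{sec:eq}
We prove Theorem \ref{thm:eq} with $(x,y,z,w)=(x_0,x_1,x_2,x_3)$. Denominators of degree at most $3$ cannot vanish identically on the K3 surface.

\subsection{Types $14a$ and $14b$}
We have $h^0(F_0+F_3)=5$. The functions $1,x_0,\dots,x_3$ form a basis, since each has a new pole. Normalize $x_0(p)=0$. Then $x_0x_3+\sum_{j=0}^3a_jx_j=0$, and $\sum a_jt^j=\eta\chi$ with $\eta\neq0$. Rescale $x_0$ so that $\eta=\zeta^2$ in type $14a$ and $\eta=\zeta$ in type $14b$. Lemma \ref{lem:chi} now gives the stated $w$.

The product $W=(x+\eta)(w+\eta^{-1})$ is a linear polynomial in $y,z$. Expand the stated quartic as $\Phi=(x+\eta)^2A+(x+\eta)B+C$ with $A,B,C\in\ZZ[\zeta][y,z]$. Let $\dagger$ exchange $y$ with $z$ and $\zeta$ with $\zeta^{-1}$. Comparing coefficients gives
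\[W^\dagger=W,\qquad B^\dagger=\zeta^{-1}B,\qquad C=\zeta A^\dagger W.\]
Since $\Phi=\Phi^*$, it follows that
\[\Phi(y,z,w)=(w+\eta^{-1})^2A^\dagger+(w+\eta^{-1})B^\dagger+C^\dagger=\zeta^{-1}\frac{w+\eta^{-1}}{x+\eta}\,\Phi(x,y,z).\]
So the germ at $p$ of the zero set of $\Phi$ on $Y$ is invariant. It contains $p$, and $Y$ has no periodic curves. Hence $\Phi$ vanishes on $Y$.

\subsection{Type $22$}\label{sec:22}
The class $G_j=E_{j-1}+E_j+E_{j+1}+E_{j+2}-E_{j-4}-E_{j+5}$ is an effective root in $L$ with $\nu_1\approx0.328$. By Lemma \ref{lem:irr} it is a curve, and it misses $p$. The relation $S(f^*)E=0$ and its multiple $SC_6=t^{12}-t^7-t^6-t^5+1$ give
\[F_0\sim G_{-1}+G_0\sim E_{-6}+E_6.\]
Normalize $x_0$ to be $0$ and $-1$ on these two fibers. Then $x_1/x_0$ has divisor $G_1+E_{-1}-G_{-1}-E_2$. In particular $x_{-1}x_1/x_0$ has polar divisor $E_{-2}+E_0+E_2$. It is not linear in $x_{-1},x_0,x_1$, since $X$ is not birational to a quadric. This is the section used in Lemma \ref{lem:model}.

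Since $G_{-1}+E_2\sim E_{-4}+E_5$, there is $\mu\neq0$ such that $1+\mu x_1/x_0$ has divisor $E_{-4}+E_5-G_{-1}-E_2$. Comparing divisors gives a constant $\kappa$ with
\begin{equation}\label{eq:22a}
\Big(1+\frac{x_{-1}}{\mu x_0}\Big)\Big(1+\frac{\mu x_3}{x_2}\Big)=\kappa\Big(1+\frac1{x_1}\Big).
\end{equation}
All factors are units at $p$. Put $\theta=x_0(p)/(1+x_0(p))$. Taking logarithmic differentials shows that $\chi$ divides
\[\mu t^4-\mu t^3+(1+\mu)(1-\theta)t^2-t+1.\]
The roots sum to $1$, so the fourth root is $-\delta^2$. Their product gives $\mu=-\delta^{-5}=\zeta$. The coefficient of $t^2$ gives $\theta=\zeta/(1+\zeta)^2$. Evaluating \eqref{eq:22a} at $p$ gives $\kappa=1$.

Next, $(x_0+1)(x_3+1)/(x_1+\zeta x_2)$ has polar divisor $E_{-1}+G_1+E_4$, which is connected of square $2$. Hence
\begin{equation}\label{eq:22b}
(x_0+1)(x_3+1)=(x_1+\zeta x_2)\Big(\alpha\frac{x_0}{x_1}+\beta+\gamma\frac{x_3}{x_2}\Big).
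\end{equation}
Evaluation at $p$ gives $\Sigma:=\alpha+\beta+\gamma=1/(\theta(1-\theta)(1+\zeta))$. Logarithmic differentials show that
\[\theta(1+t^3)-\frac{t(1+\zeta t)}{1+\zeta}-\frac\alpha\Sigma(1-t)-\frac\gamma\Sigma(t^3-t^2)\]
is a multiple of $\chi$. Setting $t=1$ identifies it as $\theta\zeta^{-3}\chi$. Therefore $\alpha=1-\zeta^2$, $\gamma=\zeta^{-1}-\zeta^{-3}$ and $\beta=-\zeta^5$.

Now \eqref{eq:22b} and its shift give $x_3/z=N/(yQ)$ and $x_{-1}/x=N^*/(yQ^*)$. Substituting in \eqref{eq:22a} gives $\Phi=0$. We have $\Phi(x,0,z)\neq0$, and $\Phi$ has degrees at most $2,4,2$ in $x,y,z$. These are the degrees $F_1.F_2$, $F_0.F_2$, $F_0.F_1$ of the equation of the surface, so $\Phi$ is that equation.

\subsection{Type $15$}
By Galois conjugation we may assume $\zeta=\exp(2\pi i/15)$.

\subsubsection*{Two relations}
Normalize $x_0$ to vanish on $Z_2$. Let $g_0$ have as polar divisor the $I_4$ fiber $E_{-1}+E_1+Z_1+Z_3$, and let it vanish on $Z_0+Z_2$. Put $g_j=g_0\circ f^j$. The poles on the $Z_j$ cancel in $g_0g_1$ and $g_0g_3$. As $h^0(E_{-1}+\dots+E_2)=3$ and $h^0(F_0+F_3)=6$, we get, after scaling $g_0$,
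\begin{align}
g_0g_1&=\alpha x_0+\beta x_1+\gamma,\label{eq:a}\\
g_0g_3&=x_0x_3+b_0x_0+b_1x_1+b_2x_2+b_3x_3+b_4.\label{eq:b}
\end{align}
Indeed, at $E_{-1}\cap E_4$ only $g_0g_3$ and $x_0x_3$ have poles on both branches, and their quotient is a unit there. The poles on $E_{-1}$ and $E_2$ show $\alpha\beta\neq0$. Scale $x_0$ so that $\beta=\zeta^7$, and put $k=\delta\alpha/\beta$.

The complex conjugate of $(X,f)$ and the map $(X,f^{-1})$ have the same type and multiplier. Apply the uniqueness proof in Section \ref{sec:class} to the involution of $L=\OO$, which fixes $v$. We get an antiholomorphic map that reverses $f$ and sends $E_j$ to $E_{-j}$. It turns \eqref{eq:a} into a multiple of its reverse, so $|k|=1$.

\subsubsection*{Restriction to $E_0$}
Choose a coordinate $s$ on $E_0$ such that it meets $E_{-1},E_1,Z_0,E_2,E_{-2}$ at the five distinct points $0,\infty,1,A,B$. Consider a $2$-form with simple poles on an oriented cycle of rational curves. On each component its residue is one and the same multiple of $d\log\phi$, where $\phi$ has a simple zero on the next component and a simple pole on the previous one. Apply this to $x_j\omega=\delta^{-j}f^{*j}(x_0\omega)$ and to $g_j\omega$. On $E_0$ we find
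\begin{equation}\label{eq:E0}
\frac{x_{-1}}{x_0}=\frac{\delta B}{B-s},\qquad\frac{x_1}{x_0}=\frac{s}{\delta(s-A)},\qquad\frac{g_1}{g_{-1}}=\frac{(A-1)(s-B)}{\delta^2(1-B)(s-A)}.
\end{equation}
By \eqref{eq:a} the last quotient is $(\alpha x_0+\beta x_1)/(\alpha x_{-1}+\beta x_0)$ on $E_0$. At $s=\infty$ and $s=0$ this gives $\delta(1+k)(1-B)=A-1$ and $kA=(1+k)^2B$. Let $m_\pm\neq0$ be the values of $x_{\pm1}/x_0$ at $s=1$. With $U=1+k+\delta k$ and $V=1+\delta+\delta k$ we obtain
\begin{equation}\label{eq:m}
(1+k+k^2)m_+=-\delta^{-2}U,\qquad(1+k+k^2)m_-=-\delta kV.
\end{equation}
Here $UV\neq0$ because $|k|=1\neq|1+\delta|$.

At $E_0\cap E_2$, the terms with poles on both branches in \eqref{eq:b} and its shift give $x_0x_3/x_1=-b_1$ and $x_{-1}x_2/x_1=-b_2$. By \eqref{eq:E0}, $x_{-1}/x_0=\delta^2x_3/x_2$ at this point. So $b_2=\delta^2b_1$.

\subsubsection*{The fixed points}
On $X$ the Lefschetz numbers of $f$ and $f^2$ are $2$ and $4$. At $Z_0\cap Z_2$ and $Z_1\cap Z_3$ the map $f^2$ exchanges the branches, so its differential has trace $0$. The other fixed points of $f^2$ are therefore those of $f$, with total multiplicity $2$. Their holomorphic Lefschetz terms add up to
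\begin{equation}\label{eq:lef}
1+\delta^{-1}\ \text{ for }f,\qquad1+\delta^{-2}-2/(1+\delta^2)\ \text{ for }f^2.
\end{equation}

Suppose there is one double fixed point. Its eigenvalues are $1,\delta$. As $f^*\omega=\delta\omega$, the normal form up to order $10$ is $(z_1,z_2)\mapsto(\phi(z_1),\delta z_2/\phi'(z_1))$ with $\phi=z_1+z_1^2+\iota z_1^3+\cdots$. The local term is a Grothendieck residue \cite{To} and equals $\iota/(1-\delta)+2\delta/(1-\delta)^2$. For $f^2$ replace $(\delta,\iota)$ by $(\delta^2,(\iota+1)/2)$. Then \eqref{eq:lef} gives both $\iota\approx1-3.73i$ and $\iota\approx1-1.34i$, which is absurd.

So there are two simple fixed points. If $\sigma_1,\sigma_2$ are the traces of $df$, the local terms are $1/(1+\delta-\sigma_j)$ and $1/((1+\delta)^2-\sigma_j^2)$. After partial fractions, \eqref{eq:lef} is a nonsingular linear system for $\sigma_1+\sigma_2$ and $\sigma_1\sigma_2$. It shows that the $\sigma_j$ are the two distinct roots of
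\begin{equation}\label{eq:sigma}
\sigma^2+\zeta\sigma-(2+c_3)\delta.
\end{equation}

Put $\epsilon=\alpha-\beta$, $B_1=b_1+\epsilon$, $B_2=b_2-\epsilon$ and $B_3=b_3-b_0+\epsilon$. Differentiate \eqref{eq:a} and \eqref{eq:b} at a fixed point, and eliminate the $dg_j$ using $1+t^3=(1-t+t^2)(1+t)$. We find that $\chi=t^2-\sigma_jt+\delta$ divides $B_0+B_1t+B_2t^2+(B_0+B_3)t^3$, where only $B_0$ depends on the point. Eliminating $B_0$ gives
\[B_3\sigma_j^2+(B_2-\delta B_1)\sigma_j+B_1-\delta^2B_2-\delta B_3=0.\]
So this polynomial in $\sigma_j$ is $B_3$ times \eqref{eq:sigma}. Together with $b_2=\delta^2b_1$ we get
\begin{equation}\label{eq:b1}
b_1=\zeta^6\epsilon/(\zeta-1),\qquad b_3-b_0=\epsilon/c_4.
\end{equation}

\subsubsection*{Restriction to $Z_0$}
The function $\xi=x_0$ is a coordinate on $Z_0$, with its zero on $Z_2$ and its pole on $E_0$. At $Z_0\cap Z_2$ we have $df^4=-\delta^2$, so $\xi'=x_4=-\delta^2\xi/(1-d\xi)$. Here $d\neq0$ since $E_0.E_4=0$. Hence on $Z_0$, for some constant $c$,
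\begin{equation}\label{eq:Z0}
(x_{-2},\dots,x_5)=(0,\ c+m_-\xi,\ \xi,\ c+m_+\xi,\ 0,\ c+m_-\xi',\ \xi',\ c+m_+\xi').
\end{equation}
The residues of $g_{\pm1}\omega$ on $Z_0$ are multiples of $d\log\xi$. So $g_{-1}/g_1$ is constant there, equal to $-\delta^2$ by \eqref{eq:E0}. The shifts of \eqref{eq:a} and \eqref{eq:b} therefore restrict to
\begin{equation}\label{eq:three}
\begin{aligned}
-\delta^2(\alpha x_1+\gamma)&=b_0x_{-1}+b_1x_0+b_2x_1+b_4,\\
-\delta^{-2}(\beta x_{-1}+\gamma)&=b_1x_{-1}+b_2x_0+b_3x_1+b_4,\\
-\delta^2(\alpha x_0+\beta x_1+\gamma)&=\alpha x_{-1}+\beta x_0+\gamma.
\end{aligned}
\end{equation}
By \eqref{eq:m}, the coefficients of $\xi$ in the first two lines give
\[\delta Vb_0=(k-\delta)b_1-\beta U/\delta,\qquad Ub_3=-\delta^3(k-\delta)b_1-\delta\beta kV.\]
With \eqref{eq:b1} we obtain a cubic equation for $k$:
\[U^2-\delta^3kV^2-\frac{\zeta^6}{\zeta-1}(k-\delta)^2(U+\delta^4V)-\frac\delta{c_4}(k-\delta)UV=0.\]
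One root is $\zeta^3$. The others have absolute values about $2.71$ and $0.37$. So $k=\zeta^3$, and
\[\alpha=\zeta^{-7},\quad(b_0,b_1,b_2,b_3)=(-\zeta^4,\zeta^{-2},\zeta^2,-\zeta^{-4}),\quad m_\pm=c_3(\zeta^{\pm3}-\zeta^{\mp4}).\]
Since $g_0g_3$ is finite at $\xi=\infty$ and $g_1g_4$ is finite at $\xi=1/d$, equation \eqref{eq:b} gives
\[c+\delta^2m_-/d+b_0+b_1m_+=0=c+m_+/d+b_3+b_2m_-.\]
Thus $c=-ec_3$ and $1/d=-\zeta^{-2}c_3$. The constant terms of \eqref{eq:three} give $\gamma=-c_3$ and $b_4=1-ec_3$. Now $(g_0g_1)(g_2g_3)=(g_1g_2)(g_0g_3)$ reads $x_3=N/Q$, and its shift reads $x_{-1}=N^*/Q^*$.

\subsubsection*{The surface}
We have $h^0(E_{-1}+\dots+E_5)=8$. So $x_0x_4$ is a combination of $1,x_0,\dots,x_4,x_0x_3,x_1x_4$, which are independent by their poles. Restrict the shifts of this relation by $-2,-1,0,1$ to $Z_0$, using \eqref{eq:Z0} and $\xi\xi'=-c_3(\zeta^2\xi+\zeta^{-2}\xi')$. The coefficients of $1,\xi,\xi'$ form a linear system of rank $8$, with solution
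\[x_0x_4+\zeta^6x_1(x_4+e)+\zeta^{-6}x_3(x_0+e)=e(x_2+e).\]
Shifting by $-1$ and substituting for $x_{-1}$ and $x_3$ gives $\Phi=0$. The coefficient of $xy^3z$ in $\Phi$ is $-c_3$. So $\Phi$ is a quintic, divisible by the quartic of Lemma \ref{lem:model}. This completes the proof of Theorem \ref{thm:eq}. \qed

\section{Reduction to positive characteristic}\label{sec:p}
We prove Corollary \ref{cor:p}. Dynamical degrees can drop under specialization, so we must control the new roots of the reduction.

\subsection{The primes $p\neq7$}
By \cite[Thm.~1.2]{BE}, a map of type $14a$ lives on a surface $X\colon y^2=x^3+Ax+B+s^7$ over $\overline\QQ$ with $A\neq0$. Over a finite extension of $\QQ_p$ choose a Weierstrass equation $W(x,y)=0$ of the cubic $s=0$ with smooth or nodal reduction. After scaling $s$, the surface is $W(x,y)=s^7$. Its reduction has at most an $A_6$ point in the affine part. At infinity it has an $E_8$ point by Tate's algorithm. By simultaneous resolution \cite{Ar1}, after a further extension $X$ has a smooth proper model (an algebraic space) whose special fiber is a K3 surface $X_0$.

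By \cite[\S\S4--5]{LM} and \cite{CLL}, $f$ induces an automorphism $f_0$ of $X_0$, and on cohomology $f_0^*$ differs from $f^*$ by an element of the Weyl group of $X_0$. In particular $f^*$ preserves $\NS(X_0)$. Suppose that no root of $\NS(X_0)$ has $\nu_1<0$. Then $e_+$ and $e_-$ lie in one closed chamber. A closed chamber is a strict fundamental domain, so its Weyl translate to the nef cone carries $e_\pm$ to eigenvectors of $f_0^*$ for $\lambda^{\pm1}$. It thus suffices to exclude such roots.

The lattice $\NS(X)$ has anisotropic discriminant form, so it is primitive in $\NS(X_0)$. If the two are equal we are done. Otherwise the projection $T'$ of $\NS(X_0)$ to $\NS(X)^\perp_\QQ$ is a $\ZZ[\zeta_7]$-module of rank one. Then $\rho(X_0)=22$, and $\det\NS(X_0)=-p^{2\sigma}$ with $\sigma\geq1$ \cite{Ar2}. So $T'$ has determinant $p^{2\sigma}/(7\cdot13^2)$. It is a negative definite twist $L_{C_{14}}(a')$ by a fractional element with $|\Nm a'|=p^\sigma/91$.

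Thus $p^\sigma$ is the norm of an ideal of the real cubic subfield of $\QQ(\zeta_7)$, so $p^\sigma=8$ or $p^\sigma\geq13$. We exclude $p=2$. Away from $2$, the $\ell$-adic cohomology identifies the hermitian spaces of $T'$ and $T$. The prime above $2$ splits, so they agree there too. But they differ at exactly one real place, contradicting Hilbert reciprocity. Hence $|\Nm a'|\geq1/7$.

Let $r=v+u+u'+z$ be a root with $\nu_1<0$, where $v\in L^\vee$, $u\in(2A_2)^\vee$, $u'\in K_7^\vee$ and $z\in T'$. Then $z\neq0$. The cubic field has discriminant $49$, so the inequality of the means gives $-z^2/2\geq3(7\cdot49)^{-1/3}=3/7$. If $u'\neq0$, then $-u'^2/2\geq1/7$. If $u'=0$, then $z$ is divisible by the prime above $7$, and $-z^2/2\geq3\cdot49^{-1/3}>0.8$. So $-(u'+z)^2/2\geq4/7$.

If $u=0$, then $|\Nm(av\bar v)|\geq3/13$, and \eqref{eq:nu} gives $-v^2/2>0.45$. If $u\neq0$, the norm is at least $1/39$, and $-(v+u)^2/2>0.29+1/3$. In total $-r^2/2>4/7+0.45>1$, a contradiction.

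\subsection{The prime $7$}
We use Ogus' Torelli theorem \cite{Og}, as formulated in \cite[\S3]{BG}. Let $p>3$, and let $\Lambda$ be even of signature $(1,21)$ with $A_\Lambda\cong\FF_p^{2\sigma}$. An isometry of $\Lambda$ comes from an automorphism of a supersingular K3 surface over $\overline\FF_p$ if it preserves a chamber and a strictly characteristic subspace of $A_\Lambda\otimes\overline\FF_p$.

Modulo $7$ we have $R=(\tau^2+4\tau+5)(\tau^3+4\tau^2+2\tau+2)$. The first factor defines a prime $\mathfrak q$ of norm $49$. It is inert, since $\tau^2-4$ has norm $3$ in $\FF_7$, a non-square. Glue the hyperbolic twist with ideal $\fp_3\mathfrak q$ to $2A_2$ as in Lemma \ref{lem:D}, and add $E_8$ with the identity. By Lemma \ref{lem:pos} the isometry of the resulting lattice $\Lambda$ preserves a chamber.

On $A_\Lambda\cong\FF_{7^4}$ it acts by a generator $\vartheta$ of the field with $\vartheta^{49}=\vartheta^{-1}$. The eigenvectors for $\vartheta$ and $\vartheta^7$ span an invariant totally isotropic plane. Frobenius permutes the four eigenlines cyclically, so this plane is strictly characteristic. This gives a Lehmer map over $\overline\FF_7$. \qed

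\end{document}
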